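\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Lim}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal tame systems of every countable $\beta$-rank]{Minimal tame systems of every countable $\beta$-rank, and $\tame_1$ actions on dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
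Codenotti constructed non-minimal tame systems of arbitrarily large countable $\beta$-rank, and asked whether such systems can be minimal and connected. We show that every ordinal $1\le\alpha<\omega_1$ is the $\beta$-rank of a minimal $\tame_1$ homeomorphism of the $2$-torus and, if $\alpha\ge2$, of a $\tame_1$ Toeplitz subshift. In contrast, minimal $\tame_2$ systems of abelian groups have $\beta$-rank at most $2$. We also prove that no action on a dendrite without finite orbits is $\tame_1$, and we characterize the dendrites whose homeomorphism group is $\tame_1$, answering his other question.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{system} $(X,G)$ is an action of a group $G$ by homeomorphisms on a nonempty compact metric space $X$. Its \emph{Ellis semigroup} $E(X,G)$ is the pointwise closure in $X^X$ of the maps $x\mapsto gx$. Tame systems go back to K\"ohler \cite{Kohler}. By \cite[Theorem 6.3]{GMU}, the system $(X,G)$ is \emph{tame} exactly when all elements of $E(X,G)$ are of Baire class 1. Glasner and Megrelishvili \cite{GM} proposed two ways of grading tame systems. One is through the topology of the Ellis semigroup.

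\begin{defn}
A tame system $(X,G)$ is $\tame_1$ if $E(X,G)$ is first countable, and $\tame_2$ if $E(X,G)$ is hereditarily separable.
\end{defn}

They showed that $\tame_2$ implies $\tame_1$. We will use the following test from \cite[Section 1]{GM}: an element $p\in E(X,G)$ has a countable neighbourhood basis if and only if some countable set $C\subseteq X$ \emph{determines} $p$, meaning that no other element of $E(X,G)$ agrees with $p$ on $C$.

All actions on dendrites are tame \cite{GMtrees}. Codenotti \cite{Cod} proved that they need not be $\tame_1$, by studying the homeomorphism groups of the Wa\.zewski dendrites and of one further dendrite. He asked \cite[Question 6.1]{Cod} whether a minimal action of $\Homeo(X)$ on a dendrite $X$ can be $\tame_1$, and for which dendrites the action of $\Homeo(X)$ is $\tame_1$. Section \ref{sec:dendrites} answers both parts. An action of any group on a dendrite fails to be $\tame_1$ as soon as it has no finite orbit (Theorem \ref{thm:nonelementary}). The action of $\Homeo(X)$ is $\tame_1$ if and only if no branch of $X$ contains two disjoint translates of itself (Theorem \ref{thm:homeo}).

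The other grading is the \emph{$\beta$-rank} $\beta(X,G)$, the supremum of the oscillation ranks \cite{KechrisLouveau} of the elements of $E(X,G)$. For tame systems $1\le\beta(X,G)<\omega_1$ \cite[Section 11]{GM}, and Question 11.8 of \cite{GM} asks whether all these values occur. Codenotti \cite[Section 5]{Cod} realized them with the full homeomorphism groups of countable compact spaces. (His construction starts from a countable compact space of Cantor--Bendixson rank $\alpha$, so as written it applies to successor $\alpha$.) The rank was studied further, in connection with model theory, in \cite{CH}. These examples are far from minimal, and \cite[Question 6.2]{Cod} asks for minimal ones, if possible on connected spaces. We are not aware of an earlier minimal tame system of infinite $\beta$-rank.

Our main result is that there are such examples of every rank, even for a single homeomorphism. In Section \ref{sec:formula} we compute the $\beta$-rank of a class of almost one-to-one extensions of group rotations. We deduce the following for every $1\le\alpha<\omega_1$.
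\begin{itemize}
\item The action of a countable dense subgroup on an infinite compact metrizable group has a minimal $\tame_1$ almost one-to-one extension of $\beta$-rank $\alpha$. It can be chosen connected if the compact group is connected, and to be a Toeplitz subshift if the compact group is profinite and $\alpha\ge2$ (Theorem \ref{thm:main}).
\item A countable amenable group has a minimal tame system of $\beta$-rank $\alpha$, provided that it has any infinite minimal tame system (Corollary \ref{cor:amenable}).
\item For each $d\ge2$, the torus $\T^d$ carries a minimal $\tame_1$ homeomorphism of $\beta$-rank $\alpha$ (Theorem \ref{thm:torus}).
\end{itemize}
The bound $d\ge2$ is optimal, because minimal circle homeomorphisms are conjugate to rotations and so have rank $1$. Nor can $\tame_1$ be improved to $\tame_2$: in Section \ref{sec:tame2} we prove that minimal $\tame_2$ systems of abelian groups have $\beta$-rank at most $2$ (Theorem \ref{thm:tame2}). Section \ref{sec:questions} lists what we leave open.

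\section{Dendrites whose homeomorphism group is \texorpdfstring{$\tame_1$}{tame 1}}
\label{sec:dendrites}

Let $X$ be a dendrite with more than one point, and let $G$ act on $X$. We write $[x,y]$ for the arc from $x$ to $y$. A point $x$ is an \emph{endpoint} if $X\setminus\{x\}$ is connected, and \emph{regular} if $X\setminus\{x\}$ has two components. We use the following standard facts, for which see \cite[Chapter 10]{Nadler} and \cite[Section 2]{DM}.
\begin{itemize}
\item A connected set containing $x$ and $y$ contains $[x,y]$, and $\diam[x,y]\to0$ as $d(x,y)\to0$.
\item Subcontinua that intersect pairwise have a nonempty connected intersection (the Helly property).
\item The diameters of a sequence of pairwise disjoint subcontinua tend to $0$.
\item There is a countable set $D$ of regular points meeting every nondegenerate arc. We fix such a set.
\end{itemize}

A \emph{branch} with \emph{root} $u$ is the closure $B$ of a component of $X\setminus\{u\}$, where $u$ is regular. Its interior is $B^\circ=B\setminus\{u\}$, and the other branch with root $u$ is denoted by $B^*$. Note that $gB\subseteq B$ if and only if $g^{-1}B^*\subseteq B^*$.

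\begin{defn}
A branch $B$ is \emph{doubling} for $G$ if there are $g_0,g_1\in G$ such that $g_0B$ and $g_1B$ are disjoint subsets of $B$.
\end{defn}

In this situation $g_iB\subseteq B^\circ$, since the only branch inside $B$ that contains the root of $B$ is $B$ itself.

\begin{prop}\label{prop:nodoubling}
If no branch is doubling for $G$, then $(X,G)$ is $\tame_1$.
\end{prop}

\begin{proof}
The system is tame by \cite{GMtrees}. Every $q\in E(X,G)$ satisfies $q([x,y])\subseteq[q(x),q(y)]$, by \cite[Lemma 4.2]{Cod}. Hence the restriction of $q$ to an arc is a monotone map into an arc, and has only countably many discontinuities.

Fix $o\in D$. Call an endpoint $e$ a \emph{jump} if, for some $q\in E(X,G)$, the point $q(c)$ does not tend to $q(e)$ as $c\to e$ along $[o,e)$. We claim that there are only countably many jumps.

Given a jump $e$, take $q$ and $c_n\in[o,e)$ with $c_n\to e$ and $q(c_n)\to a\ne q(e)$. Choose a branch $B$ with root in $D$ such that $q(e)\in B^\circ$ and $a\notin B$. For each large $n$, approximating $q$ gives $g\in G$ with $ge\in B^\circ$ and $gc_n\notin B$. Then $g^{-1}B$ is a neighbourhood of $e$ contained in a component of $X\setminus\{c_n\}$. These components shrink to the endpoint $e$. So $e$ has arbitrarily small neighbourhoods that are translates of $B$. If there were uncountably many jumps, one branch $B$ would serve for an uncountable set of them, and this set would have a non-isolated point. Some translate of $B$ would then be a neighbourhood of two points of the set, and so would contain two disjoint translates of $B$. This would make $B$ doubling, and the claim follows.

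Now let $p\in E(X,G)$. Let $C$ consist of $D$, the jumps, and the discontinuity points of the maps $p|_{[c,c']}$ for $c,c'\in D$. This set is countable. Suppose that $q\in E(X,G)$ agrees with $p$ on $C$, and let $x\notin C$. If $x$ is an endpoint, then $q(x)=p(x)$ because $x$ is not a jump. Otherwise $x$ is interior to an arc $[c,c']$ with $c,c'\in D$. Take $c_n,c_n'\in D\cap[c,c']$ tending to $x$ from opposite sides. The arcs $[p(c_n),p(c_n')]$ contain $q(x)$ and shrink to $p(x)$. Thus $q=p$, and $C$ determines $p$.
\end{proof}

The obstruction to first countability is the following variant of the argument of Ellis used in \cite[Proposition 2.1]{Cod}. It requires neither minimality nor proximality.

\begin{lemma}\label{lem:criterion}
Let $g_0,g_1$ witness that $B$ is doubling. Suppose that there are a possibly empty set $Z\subseteq X\setminus B$, a point $a\in X\setminus B$ and elements $h_n\in G$ such that
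\begin{enumerate}
\item $g_0$, $g_1$ and all the $h_n$ fix $Z$ pointwise;
\item $h_nB\subseteq B$ for all $n$;
\item $h_n^{-1}\to a$ uniformly on $X\setminus(B\cup Z)$.
\end{enumerate}
Then $(X,G)$ is not $\tame_1$.
\end{lemma}

\begin{proof}
Let $p\colon X\to X$ be the identity on $Z$ and equal to $a$ elsewhere. For a binary sequence $\xi$ put
\[
w_n=g_{\xi_1}h_1g_{\xi_2}h_2\cdots g_{\xi_n}h_n,\qquad B_\xi=\bigcap_n w_nB.
\]
The sets $w_nB$ decrease, so the $B_\xi$ are nonempty. They are pairwise disjoint because $g_0B\cap g_1B=\varnothing$. Let $q_\xi\in E(X,G)$ be a cluster point of $(w_n^{-1})$.

The map $q_\xi$ fixes $Z$ pointwise and sends $B_\xi$ into $B$. In particular $q_\xi\ne p$. If $x\notin B_\xi\cup Z$, then $(w_{n-1}g_{\xi_n})^{-1}x\notin B\cup Z$ for large $n$, so $w_n^{-1}x\to a$ by (3). Thus $q_\xi=p$ outside $B_\xi$. Every countable set misses some $B_\xi$. It follows that $p\in E(X,G)$ and that no countable set determines $p$.
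\end{proof}

\begin{lemma}\label{lem:twosided}
If both $B$ and $B^*$ are doubling, then $(X,G)$ is not $\tame_1$.
\end{lemma}

\begin{proof}
Let $k_0,k_1$ witness that $B^*$ is doubling. The branches $k_0^nk_1B^*$, $n\ge1$, are pairwise disjoint subsets of $k_0B^*\subseteq X\setminus B$. Along a subsequence they shrink to a point $a\in k_0B^*$. Apply Lemma \ref{lem:criterion} with $Z=\varnothing$ and $h_n=(k_0^nk_1)^{-1}$, along this subsequence.
\end{proof}

\begin{thm}\label{thm:nonelementary}
An action on a dendrite without finite orbits is not $\tame_1$. In particular, no minimal action on a dendrite with more than one point is $\tame_1$.
\end{thm}

\begin{proof}
Let $M$ be minimal among the invariant subcontinua of $X$. As there is no finite orbit, $M$ is neither a point nor an arc. Let $\mathcal B$ be the family of branches $B$ such that $M$ meets both $B^\circ$ and $X\setminus B$. It is invariant under $G$ and under $B\mapsto B^*$.

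We claim that for all $A,B\in\mathcal B$ some translate of $B$ lies in $A$. We argue as in \cite[Lemma 4.3]{DM}. If the translates of $B$ intersected pairwise, then $M\cap\bigcap_g gB$ would be an invariant proper subcontinuum of $M$. Hence $gB\subseteq B^*$ for some $g$. The root $u$ of $B$ lies in $M$. Its orbit is not contained in $A^*$, since otherwise $M\cap\bigcap_h hA^*$ would be an invariant proper subcontinuum of $M$. So $ku\in A^\circ$ for some $k\in G$. One of $kB$ and $kB^*$ omits the root of $A$ and is therefore contained in $A$. Thus $kB\subseteq A$ or $kgB\subseteq A$, as claimed.

The dendrite $M$ contains a simple triod. Choosing a regular point inside each of its legs, we find a member of $\mathcal B$ that contains two disjoint members of $\mathcal B$. By the claim every member of $\mathcal B$ is doubling, and Lemma \ref{lem:twosided} applies.
\end{proof}

\begin{thm}\label{thm:homeo}
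The action of $\Homeo(X)$ on a dendrite $X$ is $\tame_1$ if and only if no branch is doubling for $\Homeo(X)$.
\end{thm}

\begin{proof}
One implication is Proposition \ref{prop:nodoubling}. For the other, let $g_0,g_1$ witness that $B$ is doubling, and put
\[
U_i=\bigcup_{n\ge0}g_i^{-n}B,\qquad Z_i=X\setminus U_i=\bigcap_{n\ge0}g_i^{-n}B^*.
\]
The set $U_i$ is open, connected and $g_i$-invariant, and $Z_i$ is a continuum. The boundary of $U_i$ is a single point $r_i$. Indeed, if it contained two points $r,r'$, then the connected set $U_i\cup\{r,r'\}$ would contain the arc $[r,r']\subseteq Z_i$, which is absurd.

So $g_i$ fixes $r_i$, and we may redefine $g_i$ to be the identity on $Z_i$. This changes neither $g_iB$ nor $U_i$. The compact sets $\overline{U_i}\setminus g_i^{-n}B^\circ$ decrease to $\{r_i\}$, so $g_i^{-n}\to r_i$ uniformly on $U_i\setminus B$.

Suppose that $r_1\notin U_0$. Then $U_0\subseteq U_1$ by connectedness, so $g_0$ and $g_1$ both fix $Z_1$ pointwise. Lemma \ref{lem:criterion} applies with $Z=Z_1$, $a=r_1$ and $h_n=g_1^n$. The case $r_0\notin U_1$ is symmetric.

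In the remaining case the connected set $Z_0$ omits $r_1$ and contains $r_0\in U_1$. Hence $Z_0\subseteq U_1$, that is, $Z_0\cap Z_1=\varnothing$. By compactness, $g_0^{-n}B^*$ and $g_1^{-n}B^*$ are disjoint for large $n$. So $B^*$ is doubling, and Lemma \ref{lem:twosided} applies.
\end{proof}

The condition in Theorem \ref{thm:homeo} is purely topological. It fails exactly when some branch $B$ contains disjoint branches $B_0,B_1$ with root-preserving homeomorphisms $B_i\cong B$ and $B_i^*\cong B^*$. By Proposition \ref{prop:nodoubling}, it also describes the dendrites on which every action is $\tame_1$. These include all dendrites with countably many endpoints, since those have only countably many jumps.

\section{The \texorpdfstring{$\beta$}{beta}-rank of a semicocycle extension}
\label{sec:formula}

\begin{defn}
Let $\varphi$ be a map from a compact metric space $Z$ to a metric space, and let $\eps>0$. For $A\subseteq Z$ closed and $x\in A$, let $\osc(\varphi,x,A)$ be the infimum of $\diam\varphi(V\cap A)$ over the neighbourhoods $V$ of $x$. Put
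\[
A^1_{\eps,\varphi}=\{x\in A:\osc(\varphi,x,A)\ge\eps\}.
\]
Define $A^\gamma_{\eps,\varphi}$ by iterating this operation, starting from $A^0_{\eps,\varphi}=A$ and taking intersections at limit ordinals. Let $\beta(\varphi,\eps)$ be the least $\gamma$ with $Z^\gamma_{\eps,\varphi}=\varnothing$, or $\omega_1$ if there is none. Finally set
\[
\beta(\varphi)=\sup_{\eps>0}\beta(\varphi,\eps),\qquad \beta(X,G)=\sup_{p\in E(X,G)}\beta(p).
\]
\end{defn}

For a countable compact space $L$, write $L^{(\gamma)}$ for its Cantor--Bendixson derivatives and $|L|_{CB}$ for the least $\gamma$ with $L^{(\gamma)}=\varnothing$. Straightforward inductions give the following.
\begin{itemize}
\item The set $A^\gamma_{\eps,\varphi}$ increases with $A$, and is contained in $A^{(\gamma)}$.
\item Composing $\varphi$ with a continuous map on the right, or with a uniformly continuous map on the left, does not increase $\beta(\varphi)$.
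\end{itemize}
In particular $\beta(X,G)$ does not depend on the metric of $X$.

In this section and the next, $Y$ is an infinite compact metrizable group with identity $e$ and a bi-invariant metric $d$, and $G$ is a countable dense subgroup acting by left translations. As $Y$ has no isolated points, countable subsets of $Y$ have dense complement. We use a special case of the semicocycle construction, for which see \cite{DD,FK}.

\begin{defn}
By a \emph{semicocycle} we mean a continuous function $f\colon Y\setminus K\to[-1,1]$, where $K\subseteq Y$ is a nonempty countable compact set whose translates $gK$, $g\in G$, are pairwise disjoint. Let $\Gamma\subseteq Y\times[-1,1]$ be the closure of the graph of $f$, and put
\[
X_f=\{(v,t)\in Y\times[-1,1]^G:(hv,t_h)\in\Gamma\text{ for all }h\in G\}.
\]
The group $G$ acts on $X_f$ by $g(v,t)=(gv,(t_{hg})_{h\in G})$. We write $\pi\colon X_f\to Y$ for the projection, $x_h$ for the coordinate $t_h$ of $x=(v,t)$, and $Y_0=Y\setminus GK$.
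\end{defn}

For each $v\in Y$ there is at most one $h\in G$ with $hv\in K$. So the fibres of $\pi$ over $Y_0$ are singletons. For $k\in K$, the coordinate $x_h$ identifies the fibre over $h^{-1}k$ with the set of limit values of $f$ at $k$. Each such value is attained along a sequence in the dense set $Y_0$, so $\pi^{-1}(Y_0)$ is dense in $X_f$. A nonempty closed invariant set projects onto $Y$, and therefore contains $\pi^{-1}(Y_0)$. Thus $X_f$ is a minimal almost one-to-one extension of $Y$.

\begin{defn}
Let $\Lim(f)$ be the set of functions $\varphi\colon Y\to[-1,1]$ for which there is a sequence $z_j\to e$ such that, for every $v\in Y$, we have $z_jv\notin K$ for large $j$ and $\varphi(v)=\lim_jf(z_jv)$.
\end{defn}

Each $\varphi\in\Lim(f)$ agrees with $f$ on $Y\setminus K$, so it is continuous outside $K$.

\begin{lemma}\label{lem:form}
Every $p\in E(X_f,G)\setminus G$ has the form $p=P\circ\pi$, where
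\[
P(v)=\bigl(yv,(\varphi_h(hyv))_{h\in G}\bigr)
\]
for some $y\in Y$ and some $\varphi_h\in\Lim(f)$.
\end{lemma}

\begin{proof}
Write $p=\lim_{\mathcal U}g$ for a nonprincipal ultrafilter $\mathcal U$ on $G$, and let $y$ be the corresponding limit in $Y$. Fix $h\in G$ and put $z_g=hgy^{-1}h^{-1}$, so that $\lim_{\mathcal U}z_g=e$. For each $v\in Y$, the point $z_gv$ lies in $K$ for at most one $g$. We may thus define $\varphi_h(v)=\lim_{\mathcal U}f(z_gv)$. Since $K$ is countable, there are distinct $g_j\in G$ with $z_{g_j}\to e$ and $f(z_{g_j}k)\to\varphi_h(k)$ for all $k\in K$. Hence $\varphi_h\in\Lim(f)$. Finally, if $\pi(x)=v$, then
\[
(px)_h=\lim_{\mathcal U}x_{hg}=\lim_{\mathcal U}f(hgv)=\varphi_h(hyv).\qedhere
\]
\end{proof}

The next proof adapts the one given in \cite{GM} for almost automorphic systems with countably many points in nontrivial fibres.

\begin{prop}\label{prop:tame1}
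The system $(X_f,G)$ is $\tame_1$.
\end{prop}

\begin{proof}
Let $p=P\circ\pi$ and $y$ be as in Lemma \ref{lem:form}. The map $P$ is continuous outside the countable set $y^{-1}GK$. So $P$ and $p$ are of Baire class 1, and the system is tame.

Let $C$ be a countable set containing a point above each element of $y^{-1}GK$ and, for each $g\in G$, a point where $p$ and $g$ differ. Suppose that $q\in E(X_f,G)$ agrees with $p$ on $C$. Then $q\notin G$, so $q$ is constant on fibres, and it has the same parameter $y$. Therefore $q=p$ above $y^{-1}GK$. Above any other $v$, both maps take the unique value lying over $yv\in Y_0$. So $C$ determines $p$.

It remains to determine the elements of $G$. If $\pi$ is injective, then $E(X_f,G)\cong Y$ is metrizable. Otherwise let $C$ consist of two points of one fibre. An element agreeing with $g\in G$ on $C$ is not constant on fibres, so it belongs to $G$. It equals $g$ because $G$ acts freely on $Y$.
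\end{proof}

\begin{thm}\label{thm:formula}
For every semicocycle $f$ we have $\beta(X_f,G)=\sup\{\beta(\varphi):\varphi\in\Lim(f)\}$.
\end{thm}

\begin{proof}
Choose $c_h>0$ tending to $0$ as $h$ leaves the finite subsets of $G$, and give $X_f$ the metric $\max\{d(v,v'),\max_hc_h|t_h-t_h'|\}$.

We start with the upper bound. Elements of $G$ have rank $1$, and $\Lim(f)\ne\varnothing$ by Lemma \ref{lem:form}. So it suffices to treat $p=P\circ\pi$ as in that lemma, and here $\beta(p)\le\beta(P)$. The function $\psi_h(v)=\varphi_h(hyv)$ has the same rank as $\varphi_h$, and is continuous outside $K_h=y^{-1}h^{-1}K$. The compact sets $K_h$ are pairwise disjoint.

Fix $\eps>0$ and let $F$ be the finite set $\{h:2c_h\ge\eps\}$. For every closed $A\subseteq Y$ we have $A^1_{\eps,P}=\bigcup_{h\in F}A^1_{\eps/c_h,\psi_h}$. If $A\subseteq\bigcup_{h\in F}K_h$, then each $A\cap K_h$ is open in $A$, so $A^1_{\eps/c_h,\psi_h}=(A\cap K_h)^1_{\eps/c_h,\psi_h}$. Induction now gives the disjoint decomposition
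\[
Y^\gamma_{\eps,P}=\bigcup_{h\in F}Y^\gamma_{\eps/c_h,\psi_h}\qquad(\gamma\ge1).
\]
Hence $\beta(P)\le\sup_h\beta(\varphi_h)$.

For the lower bound, let $\varphi\in\Lim(f)$ be given by the sequence $(z_j)$. Choose $y$ outside the countable set $KK^{-1}G$, so that $y^{-1}K\subseteq Y_0$. Since $G$ is dense and $K$ is countable, we can choose distinct $g_j\in G$ with $g_jy^{-1}$ so close to $z_j$ that $g_j\to y$ and $f(g_jy^{-1}k)\to\varphi(k)$ for all $k\in K$. Let $p\in E(X_f,G)$ be a cluster point of $(g_j)$, and put $\psi(v)=\varphi(yv)$. Then $(px)_e=\psi(\pi(x))$ for all $x$, so $\beta(p)\ge\beta(\psi\circ\pi)$.

We claim that for every closed $A\subseteq Y$ and every $x\in\pi^{-1}(A)$,
\[
\osc(\psi\circ\pi,x,\pi^{-1}(A))=\osc(\psi,\pi(x),A).
\]
If $\pi(x)\notin y^{-1}K$, both sides vanish. Otherwise $\pi(x)\in Y_0$, so the preimages of the neighbourhoods of $\pi(x)$ form a neighbourhood basis at $x$, and the equality is again clear. By induction $(X_f)^\gamma_{\eps,\psi\circ\pi}=\pi^{-1}(Y^\gamma_{\eps,\psi})$ for all $\gamma$. Therefore $\beta(p)\ge\beta(\psi)=\beta(\varphi)$.
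\end{proof}

\section{Minimal tame systems with arbitrary \texorpdfstring{$\beta$}{beta}-rank}
\label{sec:groups}

Fix $2\le\alpha<\omega_1$ and write $\alpha=1+\delta$. We choose a countable compact space $K$ and nonempty clopen sets $L_n\subseteq K$ as follows.
\begin{itemize}
\item If $\delta=\gamma+1$, let $K$ be the ordinal interval $[1,\omega^\gamma]$, and let $L_n=K$ for all $n$.
\item If $\delta$ is a limit ordinal, let $K=[1,\omega^\delta]$, and let $(L_n)$ be a partition of $K\setminus\{\omega^\delta\}$ into compact open sets.
\end{itemize}
In both cases $K$ has a unique point $k_\infty$ of maximal Cantor--Bendixson rank, and every isolated point lies in some $L_n$. Moreover $\sup_n|L_n|_{CB}=\delta$, and $|L|_{CB}\le\delta$ for every compact $L\subseteq\bigcup_nL_n$. We also fix nonempty finite sets $K_1\subseteq K_2\subseteq\cdots$ with union $K$.

Following \cite{Cod}, we use the parity function $w\colon K\to\{0,1\}$. It equals $1$ exactly on the sets $K^{(\gamma)}\setminus K^{(\gamma+1)}$ with $\gamma$ even. A point of $L_n^{(\gamma+1)}$ is in the closure of the points of rank $\gamma$, and also in the closure of the points of rank $\gamma+1$. By induction,
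\begin{equation}\label{eq:parity}
(L_n)^\gamma_{\eps,w}=L_n^{(\gamma)}\qquad\text{for all $\gamma$ and all }0<\eps\le1.
\end{equation}
Let $W$ consist of the zero function and the functions $w\mathbf 1_{L_n}$. It is a countable closed subset of $\{0,1\}^K$, and $\beta(w\mathbf 1_{L_n})=|L_n|_{CB}$ by \eqref{eq:parity}.

We want a semicocycle whose limits on $K$ are essentially the members of $W$. To exclude other limits, we first put $K$ in general position.

\begin{lemma}\label{lem:generic}
The space $K$ can be embedded in $Y$ so that its $G$-translates are pairwise disjoint and
\begin{equation}\label{eq:sidon}
lk^{-1}\ne l'k'^{-1}\qquad\text{whenever }k,k',l,l'\in K\text{ and }l\notin\{k,k',l'\}.
\end{equation}
\end{lemma}

\begin{proof}
In the complete metric space of continuous maps $\iota\colon K\to Y$, consider the countably many conditions
\[
\iota(l)\ne g\,\iota(k)\quad(l\ne k,\ g\in G),\qquad
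\iota(l)\ne\iota(l')\iota(k')^{-1}\iota(k)\quad(l\notin\{k,k',l'\}).
\]
Each is open. Each is also dense: multiply $\iota$ by a small nontrivial element of $Y$ on a clopen neighbourhood of $l$ that omits the other points involved. By the Baire category theorem some $\iota$ satisfies all the conditions, and it is the required embedding.
\end{proof}

\begin{prop}\label{prop:bumps}
Let $K\subseteq Y$ be as in Lemma \ref{lem:generic}. There is a semicocycle $f\colon Y\setminus K\to[0,1]$ with the following properties.
\begin{enumerate}
\item $f$ takes both values $0$ and $1$ in every neighbourhood of every point of $K$.
\item Every member of $W$ is the restriction of some $\varphi\in\Lim(f)$.
\item If $\varphi\in\Lim(f)$ is nonzero at two or more points of $K$, then $\varphi|_K$ is a scalar multiple of a member of $W$.
\item If $Y$ is totally disconnected, then $f$ is $\{0,1\}$-valued. If $Y$ is connected, then the set of limit values of $f$ at each point of $K$ is $[0,1]$.
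\end{enumerate}
\end{prop}

\begin{proof}
The set $Q=KK^{-1}$ is symmetric and contains $e$, and both $Q$ and $QQ$ are countable and compact. Choose recursively closed balls $D_j$ of positive radius, with centres $z_j$, such that
\begin{itemize}
\item[(a)] $D_j$ lies within distance $1/j$ of $e$ and is disjoint from $QQ$;
\item[(b)] $D_jQ\cap D_iQ=\varnothing$ for $i<j$;
\item[(c)] $\diam D_j$ is less than the distance between any two distinct points of $K_jK_j^{-1}$.
\end{itemize}
This is possible because, by (a), each earlier $D_iQ$ is a compact set disjoint from $Q$. So (b) holds once $D_j$ is close enough to $e$.

The sets $D_jk$, for $j\ge1$ and $k\in K_j$, are pairwise disjoint by (b) and (c). By (a) they form a locally finite family in $Y\setminus K$. Choose continuous functions $b_j\colon Y\to[0,1]$ that vanish outside $D_j$ and satisfy $b_j(z_j)=1$. If $Y$ is totally disconnected, take them $\{0,1\}$-valued. Let $(w_j)$ list each member of $W$ infinitely often. Define
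\[
f(zk)=w_j(k)\,b_j(z)\qquad\text{for }z\in D_j,\ k\in K_j,
\]
and $f=0$ on the rest of $Y\setminus K$. This is a semicocycle.

Since $f(z_jk)=w_j(k)$ for $k\in K_j$, subsequences of $(z_j)$ give (2). Every $k\in K$ has $w_j(k)=0$ for infinitely many $j$, and every isolated $k$ has $w_j(k)=1$ for infinitely many $j$. As isolated points are dense in $K$, we get (1). If $Y$ is connected, then $b_j(D_j)\supseteq(0,1]$, and the same argument gives (4).

To prove (3), let $\varphi$ be given by a sequence $u_n\to e$, and suppose that it is nonzero at distinct points $k,k'\in K$. For large $n$ we can write
\[
u_nk=zl,\qquad u_nk'=z'l',\qquad\text{with }z\in D_j,\ l\in K_j,\ z'\in D_{j'},\ l'\in K_{j'},
\]
where all these data depend on $n$. Then $u_n\in D_jQ\cap D_{j'}Q$, so $j=j'$ by (b). Call this index $j(n)$. Each $D_iQ$ is closed and omits $e$, so $j(n)\to\infty$. It follows that $l\to k$ and $l'\to k'$. For large $n$ we thus have $k,k'\in K_{j(n)}$ and $l\notin\{k',l'\}$.

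From $zlk^{-1}=z'l'k'^{-1}$ we get $d(lk^{-1},l'k'^{-1})=d(z,z')$, so $lk^{-1}=l'k'^{-1}$ by (c). Now \eqref{eq:sidon} forces $l=k$, which means that $u_n\in D_{j(n)}$. Consequently, for every $m\in K$ and all large $n$,
\[
f(u_nm)=w_{j(n)}(m)\,b_{j(n)}(u_n).
\]
Passing to a subsequence and using the compactness of $W$ gives (3).
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a countable dense subgroup of an infinite compact metrizable group $Y$, and let $1\le\alpha<\omega_1$. Then $(Y,G)$ has a minimal $\tame_1$ almost one-to-one extension $(X,G)$ with $\beta(X,G)=\alpha$.

If $Y$ is connected, $X$ can be chosen connected. If $Y$ is totally disconnected and $\alpha\ge2$, then $X$ can be chosen to be a Toeplitz subshift of $\{0,1\}^G$.
\end{thm}

\begin{proof}
For $\alpha=1$ take $X=Y$. For $\alpha\ge2$ take $X=X_f$, with $f$ as in Proposition \ref{prop:bumps}, to whose items we refer below. This system is minimal, and it is $\tame_1$ by Proposition \ref{prop:tame1}.

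Let $\varphi\in\Lim(f)$ and $0<\eps\le1$. By (1) we have $Y^1_{\eps,\varphi}=K$, and so $Y^{1+\gamma}_{\eps,\varphi}=K^\gamma_{\eps,\varphi}$ for all $\gamma$. Hence $\beta(\varphi)=1+\beta(\varphi|_K)$. A multiple of a member of $W$ has rank at most $\delta$. A function on $K$ that is nonzero at no more than one point has rank at most $\min\{2,|K|_{CB}\}\le\delta$. By (2) and (3), the supremum of the ranks $\beta(\varphi|_K)$ is therefore $\sup_n|L_n|_{CB}=\delta$. Theorem \ref{thm:formula} gives $\beta(X_f,G)=1+\delta=\alpha$.

If $Y$ is connected, then $\pi$ is a closed surjection with connected fibres, by (4). So $X_f$ is connected.

Let $Y$ be totally disconnected. We check that the equivariant projection $X_f\to\{0,1\}^G$ is injective. Suppose that $(v,t),(vc,t)\in X_f$. Then $f(gv)=f(gvc)$ for all but at most two $g\in G$. By density and continuity, $f(z)=f(zc)$ whenever both sides are defined. By (1), $K$ is the set of points at which $f$ has no limit, so $Kc=K$. Every homeomorphism of $K$ fixes $k_\infty$, and hence $c=e$. Finally, $f$ is locally constant and $Y$ is profinite, so for $v\in Y_0$ the point $(f(gv))_{g\in G}$ of this minimal subshift is Toeplitz.
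\end{proof}

Taking $G=\Z$ and $Y$ a circle or an odometer answers \cite[Question 6.2]{Cod}. For amenable groups we get a complete description of the possible ranks, using the following theorem of Glasner \cite[Corollary 5.4]{Glasner}. For abelian groups see also \cite{Huang,KerrLi}.

\begin{thm}[Glasner]\label{thm:glasner}
A minimal tame system with an invariant probability measure is an almost one-to-one extension of a minimal equicontinuous system.
\end{thm}

\begin{cor}\label{cor:amenable}
For a countable amenable group $G$ the following are equivalent.
\begin{enumerate}
\item There is an infinite minimal tame $G$-system.
\item $G$ has a homomorphism with dense image into an infinite compact metrizable group.
\item Every $1\le\alpha<\omega_1$ is the $\beta$-rank of a minimal $\tame_1$ $G$-system.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main}, applied to the image of $G$, gives (2)$\Rightarrow$(3). Finite systems have rank $1$, so (3)$\Rightarrow$(1). Assume (1). The equicontinuous factor given by Theorem \ref{thm:glasner} is infinite, since otherwise the system would have an isolated point and be finite. Its Ellis semigroup is then a compact group as in (2).
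\end{proof}

\section{Minimal homeomorphisms of tori with arbitrary \texorpdfstring{$\beta$}{beta}-rank}
\label{sec:torus}

Let $d\ge2$ and $Y=\T^d=\T^{d-1}\times\T$, where $\T=\mathbb R/\Z$. Let $\theta\in Y$ generate a dense subgroup $G\cong\Z$. We will choose $f$ so that passing to $X_f$ blows up points into vertical segments without changing the topology of the torus. Blowing up orbits of torus translations goes back to Rees \cite{Rees}. Our identification of $X_f$ with a torus is a version of the fibrewise Denjoy construction of B\'eguin, Crovisier, J\"ager and Le Roux \cite{BCJL}.

Keep $\alpha=1+\delta$, $K$, $K_j$, $L_n$ and $w$ from the beginning of Section \ref{sec:groups}. Embed $K$ in $\T^{d-1}$ in any way, and identify it with $K\times\{0\}\subseteq Y$. Its $G$-translates are pairwise disjoint because the last coordinate of $\theta$ is irrational. We need three auxiliary functions.
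\begin{itemize}
\item Let $\rho(s)$ be the distance from $s\in\T^{d-1}$ to $K$.
\item Let $a\colon\T^{d-1}\to[0,1]$ be the constant $1$ if $\delta$ is a successor. Otherwise let it be a continuous function vanishing exactly at $k_\infty$.
\item Choose $z_j\to0$ in $\T^{d-1}$, with $z_j$ outside the subgroup generated by $K$ and $z_1,\dots,z_{j-1}$. The points $k+z_j$, for $k\in K_j$, are distinct and form a closed discrete subset of $\T^{d-1}\setminus K$. By Tietze's theorem there is a continuous $b\colon\T^{d-1}\setminus K\to[0,1]$ with $b(k+z_j)=w(k)$ for $k\in K_j$.
\end{itemize}
Put $\sigma(r)=\max\{-1,\min\{1,r\}\}$. For $|t|\le\frac12$ define
\[
f(s,t)=a(s)\Bigl(\frac12-|t|\Bigr)\,\sigma\Bigl(\frac{t}{\rho(s)}+b(s)\Bigr),
\]
where the last factor is read as the sign of $t$ when $s\in K$ and $t\ne0$. This is a continuous function on $Y\setminus K$, hence a semicocycle. The last factor is nondecreasing in $t$ and bounded by $1$ in absolute value, while the product of the other two is nonnegative and $1$-Lipschitz in $t$. It follows that, for every $s$,
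\begin{equation}\label{eq:monotone}
t\mapsto t+f(s,t)\quad\text{is nondecreasing on its domain in }\mathbb R.
\end{equation}

\begin{lemma}\label{lem:torusrank}
We have $\beta(X_f,G)=\alpha$.
\end{lemma}

\begin{proof}
Every $\varphi\in\Lim(f)$ satisfies $|\varphi(s,t)|\le a(s)/2$. So $Y^1_{\eps,\varphi}$ is contained in $\{k\in K:a(k)\ge\eps\}$, a compact subset of $\bigcup_nL_n$. Therefore $\beta(\varphi)\le1+\delta$.

The sequence $(z_j,0)$ defines $\varphi\in\Lim(f)$ with $\varphi(k)=a(k)w(k)/2$ for $k\in K$. Fix $n$ and let $\eps=\frac12\min_{L_n}a>0$. Since $f(k,t)\to\pm a(k)/2$ as $t\to0^\pm$, we have $L_n\subseteq Y^1_{\eps,\varphi}$. On $L_n$ we have $|\varphi(k)-\varphi(k')|\ge\eps|w(k)-w(k')|$, so \eqref{eq:parity} gives $L_n^{(\gamma)}\subseteq Y^{1+\gamma}_{\eps,\varphi}$ for all $\gamma$. Thus $\beta(\varphi)\ge1+|L_n|_{CB}$ for all $n$, and $\beta(\varphi)=1+\delta$. Theorem \ref{thm:formula} concludes the proof.
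\end{proof}

\begin{lemma}\label{lem:torushomeo}
The space $X_f$ is homeomorphic to $\T^d$.
\end{lemma}

\begin{proof}
Write points of $X_f$ as $x=((s,t),(u_n)_{n\in\Z})$. Choose $c_n>0$ with $\sum_nc_n=\frac12$, and define a continuous map $\Psi\colon X_f\to\T^d$ by
\[
\Psi(x)=\Bigl(s,\ t+\sum_nc_nu_n\Bigr).
\]
For all but countably many $s$, the circle $\{s\}\times\T$ lies in $Y_0$. Above such a circle $\Psi$ is a circle map of degree one, so it is onto $\{s\}\times\T$. The image of $\Psi$ is closed, and hence $\Psi$ is surjective.

Suppose that $\Psi(x)=\Psi(x')$, where $x'=((s,t'),(u_n'))$. Choose real representatives $t,t'$ such that
\begin{equation}\label{eq:equal}
\frac t2+\sum_nc_n(t+u_n)=\frac{t'}2+\sum_nc_n(t'+u_n')\quad\text{in }\mathbb R.
\end{equation}
Assume that $t<t'$. Given $n$, choose $\tau\in(t,t')$ with $(s,\tau)+n\theta\notin K$. Approximate $x$ and $x'$ by points lying over $Y_0$. Applying \eqref{eq:monotone} to these points, and using the continuity of $f$ at $(s,\tau)+n\theta$, we obtain
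\[
t+u_n\le\tau+f((s,\tau)+n\theta)\le t'+u_n'.
\]
This holds for all $n$, which contradicts \eqref{eq:equal}. By symmetry $t=t'$. So $x$ and $x'$ lie in one fibre of $\pi$, and $u_n=u_n'$ for all but at most one $n$. By \eqref{eq:equal} the remaining coordinate agrees too. Thus $\Psi$ is a continuous bijection between compact Hausdorff spaces.
\end{proof}

Proposition \ref{prop:tame1} and the two lemmas give the following theorem. For $\alpha=1$ we use the translation itself.

\begin{thm}\label{thm:torus}
Let $d\ge2$ and $1\le\alpha<\omega_1$. Every minimal translation of $\T^d$ has an almost one-to-one extension which is a minimal $\tame_1$ homeomorphism of $\T^d$ of $\beta$-rank $\alpha$.
\end{thm}

\section{Minimal \texorpdfstring{$\tame_2$}{tame 2} systems of abelian groups have low \texorpdfstring{$\beta$}{beta}-rank}
\label{sec:tame2}

Let $G$ be abelian, let $(X,G)$ be minimal and $\tame_2$, and write $E=E(X,G)$. By Theorem \ref{thm:glasner} there is an almost one-to-one factor map $\pi\colon X\to Y$, where $Y$ is a compact metrizable abelian group on which $G$ acts by a dense group of translations. We write $Y$ additively and give it an invariant metric. The set $Y_0$ of points with singleton fibre is an invariant dense $G_\delta$. Each $p\in E$ induces the translation of $Y$ by some element $y(p)$, and every element of $Y$ arises in this way. If $\pi$ is injective, then $\beta(X,G)=1$, so we assume that it is not.

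Let $J$ be the set of maps $P\colon Y\to X$ such that $\pi\circ P$ is the identity and $P\circ\pi\in E$. All members of $J$ agree on $Y_0$ and are continuous at each point of $Y_0$. For $P\in J$ and $y\in Y$, put $P^y(x)=P(\pi(x)+y)$.

\begin{lemma}\label{lem:sections}
The set $J$ is nonempty, and the following hold for $P\in J$.
\begin{enumerate}
\item $P^y\in E$ for all $y\in Y$.
\item If $h_n\to0$, then every pointwise cluster point of the maps $P(\,\cdot+h_n)$ belongs to $J$.
\item For each $p\in E$ there is $P'\in J$ with $p(P(v))=P'(v+y(p))$ for all $v\in Y$.
\item $\pi^{-1}(v)=\{P'(v):P'\in J\}$ for all $v\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finite subset of $Y$ can be translated into $Y_0$. So, given finitely many fibres, some element of $E$ is constant on each of them. By compactness some $p\in E$ is constant on every fibre. If $y(q)=-y(p)$, then $pq$ defines a member of $J$.

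For (1), note that $P^y=P\circ\pi\circ q$ whenever $y(q)=y$. Item (2) follows because $E$ is closed. For (3), take $P'$ with $P'\circ\pi=p\circ P^{-y(p)}$. For (4), let $x\in\pi^{-1}(v)$. By minimality there is $p\in E$ with $p(P(v))=x$. Then $y(p)=0$, and (3) applies.
\end{proof}

The next lemma is in the spirit of Todor\v{c}evi\'c's theorem \cite{Todorcevic} that a Rosenthal compactum without uncountable discrete subspaces is an at most two-to-one preimage of a metric compactum. Our proof is direct.

\begin{lemma}\label{lem:two}
The set $J$ has exactly two elements.
\end{lemma}

\begin{proof}
It has at least two, by Lemma \ref{lem:sections}(4). Suppose that $P_1,P_2,P_3\in J$ are distinct, and let $F\subseteq Y$ be a finite set on which their restrictions are distinct.

Choose $y$ with $F\pm y\subseteq Y_0$. Approximating $P_3^{-y}$, we find $g_n\in G$ with $g_nP_3(v+y)\to P_3(v)$ for all $v\in F$. Put $z_n=y+y(g_n)$. Then $z_n\to0$ and $F\pm z_n\subseteq Y_0$, and $P_3(v+z_n)\to P_3(v)$ for $v\in F$. Passing to a subsequence, we may assume that $P_3(v-z_n)$ also converges for $v\in F$, say to $R(v)$. One of $P_1$ and $P_2$ differs from $R$ on $F$. Call it $P$, and put
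\[
\Delta(z)=\max_{v\in F}d(P(v+z),P(v)).
\]
Since $P=P_3$ on $Y_0$, both $\Delta(z_n)$ and $\Delta(-z_n)$ have positive limits. Let $\eta>0$ be smaller than both limits, and let $O$ be the interior of $\{z:\Delta(z)>\eta\text{ and }\Delta(-z)>\eta\}$. The function $\Delta$ is continuous at the points $\pm z_n$, so $z_n\in O$ for large $n$. Thus $O$ is a symmetric open set with $0\in\overline O\setminus O$.

Choose $t_n\in O$ tending to $0$ so fast that $\sum_nd(t_n,0)<\infty$ and, for each $n$, the closed ball of radius $\sum_{m>n}d(t_m,0)$ about $t_n$ lies in $O$. Distinct binary sequences $\xi$ then give sums $\sum_n\xi_nt_n$ whose difference lies in $O$. These sums therefore form an uncountable set $S$, and $\Delta(s'-s)>\eta$ for all distinct $s,s'\in S$.

Given $s\in S$, choose $x_v\in\pi^{-1}(v-s)$ for each $v\in F$. The open set
\[
\{q\in E:d(q(x_v),P(v))<\eta\text{ for all }v\in F\}
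\]
contains $P^s$, and contains no $P^{s'}$ with $s'\in S\setminus\{s\}$. So $\{P^s:s\in S\}$ is an uncountable discrete subspace of $E$. This contradicts hereditary separability.
\end{proof}

Write $J=\{P_+,P_-\}$. For $\eps>0$ let
\[
K_\eps=\{v\in Y:\diam\pi^{-1}(v)\ge\eps\}=\{v\in Y:d(P_+(v),P_-(v))\ge\eps\},
\]
which is a closed set.

\begin{lemma}\label{lem:straight}
Suppose that $h_n\to0$ and that, for some $v\in Y$, we have $v+h_n\in K_\eps$ for all $n$. Then $P_\pm(u+h_n)\to P_\pm(u)$ for every $u\in Y$.
\end{lemma}

\begin{proof}
It suffices to prove this when both sequences $P_\pm(v+h_n)$ converge. Their limits lie over $v$ and are at distance at least $\eps$, so they are $P_+(v)$ and $P_-(v)$ in some order. A member of $J$ is determined by its value at $v$. By Lemma \ref{lem:sections}(2), either the conclusion holds or
\[
P_\pm(u+h_n)\to P_\mp(u)\qquad\text{for every }u\in Y.
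\]
Assume the latter. Choose open sets $U_\pm\ni P_\pm(v)$ at positive distance from each other, and put
\[
T_\pm=\{u\in Y:P_+(u)\in U_\pm\text{ and }P_-(u)\in U_\mp\}.
\]
If $u\in T_\pm$, then $u+h_n\in T_\mp$ for large $n$, and both points over $u$ are limits of points over $u+h_n$. Hence $\pi^{-1}(T_+)$ and $\pi^{-1}(T_-)$ have the same closure $A$, which is nonempty since $v\in T_+$. The map $P_+\circ\pi\in E$ sends $\pi^{-1}(T_\pm)$ into $U_\pm$. So its restriction to $A$ has no point of continuity, which is impossible for a function of Baire class 1.
\end{proof}

\begin{thm}\label{thm:tame2}
If $G$ is abelian and $(X,G)$ is minimal and $\tame_2$, then $\beta(X,G)\le2$.
\end{thm}

\begin{proof}
Let $p\in E$, $y=y(p)$ and $\eps>0$. The oscillation of $p$ at $x$ is at most $\diam\pi^{-1}(\pi(x)+y)$. So $X^1_{\eps,p}$ is contained in the closed set $A=\pi^{-1}(K_\eps-y)$, and it is enough to show that $p|_A$ is continuous.

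Let $x_n\to x$ in $A$. Passing to a subsequence, we can write $x_n=P(v+h_n)$ with a fixed $P\in J$, where $v=\pi(x)$ and $h_n\to0$. Since $v+y+h_n\in K_\eps$, Lemma \ref{lem:straight} applies to $(h_n)$. It gives $x=P(v)$. With $P'$ as in Lemma \ref{lem:sections}(3), it also gives
\[
p(x_n)=P'(v+y+h_n)\longrightarrow P'(v+y)=p(x).\qedhere
\]
\end{proof}

The bound is attained by Sturmian systems, which are $\tame_2$ and have rank $2$ \cite{GM}. So the ranks of minimal $\Z$-systems are exactly $1$ and $2$ in the $\tame_2$ class, and exactly the nonzero countable ordinals in the $\tame_1$ class.

\section{Some open questions}
\label{sec:questions}

The construction in Section \ref{sec:torus} gives no control on differentiability.

\begin{question}
Which ordinals are $\beta$-ranks of minimal tame $C^\infty$ diffeomorphisms of compact manifolds?
\end{question}

Corollary \ref{cor:amenable} and Theorem \ref{thm:tame2} both rest on almost automorphy, which can fail for minimal tame actions of non-amenable groups.

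\begin{question}
If a countable group has an infinite minimal tame system, does it have minimal tame systems of arbitrarily large countable $\beta$-rank? Does Theorem \ref{thm:tame2} hold for all groups?
\end{question}

Finally, the proof of Theorem \ref{thm:homeo} modifies homeomorphisms on part of the dendrite, which is not possible inside an arbitrary subgroup. Proposition \ref{prop:nodoubling} and Theorem \ref{thm:nonelementary} leave one case undecided.

\begin{question}
Among the actions on dendrites that have both a finite orbit and a doubling branch, which are $\tame_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCJL} F. B\'eguin, S. Crovisier, T. J\"ager and F. Le Roux, \emph{Denjoy constructions for fibered homeomorphisms of the torus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5851--5883.

\bibitem{Cod} A. Codenotti, \emph{Some examples of tame dynamical systems answering questions of Glasner and Megrelishvili}, arXiv:2305.00726.

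\bibitem{CH} A. Codenotti and D. M. Hoffmann, \emph{Ranks in Ellis semigroups and model theory}, arXiv:2308.05477.

\bibitem{DD} T. Downarowicz and F. Durand, \emph{Factors of Toeplitz flows and other almost 1-1 extensions over group rotations}, Math. Scand. \textbf{90} (2002), 57--72.

\bibitem{DM} B. Duchesne and N. Monod, \emph{Group actions on dendrites and curves}, Ann. Inst. Fourier \textbf{68} (2018), 2277--2309.

\bibitem{FK} G. Fuhrmann and D. Kwietniak, \emph{On tameness of almost automorphic dynamical systems for general groups}, Bull. Lond. Math. Soc. \textbf{52} (2020), 24--42.

\bibitem{Glasner} E. Glasner, \emph{The structure of tame minimal dynamical systems for general groups}, Invent. Math. \textbf{211} (2018), 213--244.

\bibitem{GMtrees} E. Glasner and M. Megrelishvili, \emph{Group actions on treelike compact spaces}, Sci. China Math. \textbf{62} (2019), 2447--2462.

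\bibitem{GM} E. Glasner and M. Megrelishvili, \emph{Todor\v{c}evi\'c' trichotomy and a hierarchy in the class of tame dynamical systems}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4513--4548.

\bibitem{GMU} E. Glasner, M. Megrelishvili and V. V. Uspenskij, \emph{On metrizable enveloping semigroups}, Israel J. Math. \textbf{164} (2008), 317--332.

\bibitem{Huang} W. Huang, \emph{Tame systems and scrambled pairs under an abelian group action}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1549--1567.

\bibitem{KechrisLouveau} A. S. Kechris and A. Louveau, \emph{A classification of Baire class 1 functions}, Trans. Amer. Math. Soc. \textbf{318} (1990), 209--236.

\bibitem{KerrLi} D. Kerr and H. Li, \emph{Independence in topological and $C^*$-dynamics}, Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{Kohler} A. K\"ohler, \emph{Enveloping semigroups for flows}, Proc. Roy. Irish Acad. Sect. A \textbf{95} (1995), 179--191.

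\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem{Rees} M. Rees, \emph{A point distal transformation of the torus}, Israel J. Math. \textbf{32} (1979), 201--208.

\bibitem{Todorcevic} S. Todor\v{c}evi\'c, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. \textbf{12} (1999), 1179--1212.

\end{thebibliography}

\end{document}
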